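\documentclass{llncs}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Competition for Heterogeneous Prizes is PPAD-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the complete-information all-pay contest in which $n$ players with different values compete for an arbitrary decreasing sequence of prizes. Equilibria have been constructed for several special prize sequences, and the general case has remained open. We first show that computing an $n^{-\alpha}$-approximate Nash equilibrium is PPAD-complete for every constant $\alpha>1$, although bids are continuous and costs are linear. As for uniqueness, we give open sets of contests having $2^{n^{\Omega(1)}}$ equilibria with pairwise different payoffs. On the positive side, we give a polynomial time approximation scheme (PTAS) for all ranking games with competitiveness-based strategies. Hence this class, whose complexity was left open by Goldberg, Goldberg, Krysta and Ventre, has a PTAS but no FPTAS unless $\mathrm{PPAD}=\mathrm{FP}$.
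\end{abstract}

\section{Introduction}

Many competitions reward several ranks, and reward them unequally. A crowdsourcing platform announces a decreasing list of prizes. Students compete for seats at universities of different quality. Hospitals post salaries to attract residents of different ability. In each case a participant bears her cost whichever rank she obtains, and some participants care more about the outcome than others. The standard model is the all-pay contest with heterogeneous prizes: a player of value $v$ who bids $b$ and finishes $r$-th receives $vw_r-b$.

When the prizes are identical, this game is well understood \cite{CR98,S09,S10}. With unequal prizes and unequal players, progress has been made one family of prize sequences at a time. Bulow and Levin \cite{BL06} treat arithmetic sequences. Xiao treats quadratic and geometric sequences \cite{X16}, and two arbitrary prizes \cite{X18}. In all these cases the equilibrium is unique, at least generically, and can be constructed. It has been open whether either property holds for arbitrary prizes. In computer science, Goldberg et al. \cite{GGKV13} propose discretized contests as a class of games that may avoid the hardness of Nash equilibrium. They solve several special cases and ask for the complexity of the class.

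In this paper, we answer these questions by adapting the method that Deng, Li, Li and Qi \cite{DLLQ22} developed for a different model, in which contestants exert no effort and choose among parallel contests.

\subsection{Main Contributions}

First, computing an $n^{-\alpha}$-equilibrium is PPAD-complete for every constant $\alpha>1$ (Theorem~\ref{thm:hard}). It is hard even to approximate the payoffs of some equilibrium, so the payoff formula for identical prizes \cite{S09} has no efficiently computable extension unless $\mathrm{PPAD}=\mathrm{FP}$. Second, generic uniqueness fails: on an open set of contests there are $2^{n^{\Omega(1)}}$ equilibrium payoff vectors (Theorem~\ref{thm:many}). Third, there is a PTAS for arbitrary costs and any numbers of players, strategies and prizes (Theorem~\ref{thm:ptas}). The schemes in \cite{GGKV13} need a constant number of players or of strategies.

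The first two results use the framework of relaxation and rounding from \cite{DLLQ22}, in the following way.
\begin{itemize}
\item \textbf{Relaxation.} Deng et al. describe an equilibrium by a \emph{cumulative behavior}, a tuple of non-decreasing functions summing to the identity, and replace a prize list by a freely chosen \emph{interim allocation function}. Their quantiles are divided among contests. We divide ranks among players instead. A player never competes with herself, so her expected prize depends on her own cumulative behavior. This turns the equilibrium conditions into a sequence of water-filling steps.

\item \textbf{Simplifications and tools.} We merge identical players into groups, and show that water-filling is stable and locally an averaging operation. The slopes of the allocation function select which groups are averaged. Our main construction uses this to write linear forms of the equilibrium utilities onto a stack of groups and to read them back, which implements an arbitrary matrix.

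\item \textbf{Rounding.} We stretch the allocation function horizontally and discretize it into prizes. The rounding in \cite{DLLQ22} preserves one designer's utility. Here we need a stronger conclusion: every approximate equilibrium of the rounded contest, symmetric or not, solves the relaxed problem.
\end{itemize}

\subsection{Related Works}

\subsubsection{All-Pay Contests}
Baye et al. \cite{BKV96} characterize the single-prize case, where tied values can produce many equilibria with the same payoffs. Barut and Kovenock \cite{BK98} allow arbitrary prizes but identical players. Clark and Riis \cite{CR98} and Siegel \cite{S09,S10} allow different players but identical prizes. The closest results to ours are the uniqueness theorems and constructions in \cite{BL06,X16,X18}. Cohen et al. \cite{CLLS21} study two prizes when all players but one are symmetric. Olszewski and Siegel \cite{OS16} approximate large contests by assortative allocations. Our reduction works at the scale of the gap between consecutive prizes, which disappears in such a limit.

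\subsubsection{Equilibrium Computation}
Goldberg et al. \cite{GGKV13} give exact algorithms for special ranking games, an FPTAS for constantly many players, and a PTAS for constantly many strategies. Hardness is known when the ranking is an arbitrary function of the actions \cite{BFHS09}, and for anonymous games with arbitrary payoff tables \cite{CDO15}. It is also known for first-price auctions with discrete bids and subjective priors \cite{FGHLP23} or special tie-breaking \cite{CP23}, and for multiplayer Colonel Blotto games \cite{PK26}. In our instances there is a single ranking, bids are continuous, and a player is described by one public number. Our PTAS combines the discretization and matching method of Daskalakis and Papadimitriou \cite{DP08} with a reduction to few relevant bids, in the spirit of \cite{CP23}.

\subsection{RoadMap}
Section~\ref{sec:model} defines the model, and Section~\ref{sec:eq} expresses equilibria through cumulative behaviors. Section~\ref{sec:relax} introduces relaxed contests, and Section~\ref{sec:enc} encodes a PPAD-hard problem in them. Section~\ref{sec:round} rounds them and derives hardness and multiplicity. Section~\ref{sec:ptas} gives the PTAS, and Section~\ref{sec:con} lists what remains open. All proofs not given in the text are in the appendix.

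\section{Model and Preliminary}\label{sec:model}

A \emph{contest} has $n$ players with publicly known values $v_p\in(0,1]$, and prizes $1\ge w_1\ge\dots\ge w_n\ge0$. The players simultaneously choose bids $b_p\ge0$. They are ranked in decreasing order of bids, with ties broken uniformly at random, and player $p$ receives
\[
v_p\,w_{\mathrm{rank}(p)}-b_p .
\]
Dividing by $v_p$ gives the equivalent form with common prizes and marginal costs $1/v_p$.

A \emph{ranking game} is defined in the same way, except that each player has an explicit finite list of bids and pays an arbitrary amount $\cost_p(b)$. The games of \cite{GGKV13} are those with $v_p=1$ and increasing costs.

Given a mixed strategy profile, let $u_p$ be the expected utility of $p$, and let $\bar u_p$ be the supremum of her utility over all deviations. The profile is an \emph{$\epsilon$-equilibrium} if $\bar u_p-u_p\le\epsilon$ for all $p$. In computational problems, all numbers are rational and the output strategies have finite support.

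The \emph{$L$-grid} of a contest is the ranking game with bids $\{0,1/L,\dots,1\}$.

\begin{proposition}\label{prop:grid}
An $\epsilon$-equilibrium of the $L$-grid is an $(\epsilon+1/L)$-equilibrium of the contest. For inverse-polynomial $\epsilon$, computing an $\epsilon$-equilibrium of a ranking game or of a contest is in PPAD.
\end{proposition}
\begin{proof}
A deviation to $b<1$ earns at most $1/L$ more than the least grid bid strictly above $b$. A deviation to $b\ge1$ earns no more than bidding $0$. This proves the first claim.

In a ranking game, expected utilities can be computed by dynamic programming over the numbers of higher and equal bids. So Nash's map is computable in polynomial time and polynomially continuous. Finding an approximate fixed point of such a map is in PPAD, and yields an approximate equilibrium \cite{EY10}. \qed
\end{proof}

We write $x=y\pm e$ for $|x-y|\le e$, and $\avg_J$ for the mean over an index set $J$. For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum.

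\section{The Equilibrium Behavior of Players}\label{sec:eq}

We index a bid by its \emph{position}, the expected number of players ranked ahead of it. Position $0$ is the top and position $n$ is the bottom. This lets us define the two concepts of \cite{DLLQ22} for any profile, even one with atoms.

\begin{proposition}\label{prop:pos}
For every mixed profile of a contest there are independent random positions $\xi_p\in[0,n]$ and a non-increasing function $B:(0,n)\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item Almost surely $b_p=B(\xi_p)$, and sorting by increasing position implements the ranking rule.
\item The cumulative behaviors $H_p(h)=\Pr[\xi_p\le h]$ are continuous and satisfy $\sum_pH_p(h)=h$.
\item Define the interim allocation function and the regret of $p$ by
\[
x_p(h)=\E\, w_{1+|\{q\ne p:\ \xi_q<h\}|},\qquad \reg_p(h)=\bar u_p-v_px_p(h)+B(h).
\]
Then $\reg_p\ge0$ on $(0,n)$, and $\E\reg_p(\xi_p)=\bar u_p-u_p$.
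\end{enumerate}
\end{proposition}

For intuition, suppose that the prizes follow a function $x(h)$ of slope $-1/\sigma$ on a long window of positions. At position $h$, player $p$ expects $h-H_p(h)$ opponents ahead of her, so $x_p(h)\approx x(h)+H_p(h)/\sigma$. If all values are close to $1$, the equilibrium condition becomes
\[
H_p(h)\le\sigma\bar u_p+\lambda(h),
\]
with equality where $p$ bids, for a level $\lambda(h)$ common to all players. As we cross the window from the bottom up, each $H_p$ is therefore cut down to an affine function of $\bar u_p$. On windows where the prizes are constant, the term $H_p$ disappears and the players sort themselves by value. The next section takes these two rules as a definition, and Section~\ref{sec:round} justifies it.

\section{Relaxation and Simplification}\label{sec:relax}

\subsection{Relaxed Contests}

For $H,z\in\mathbb R^m$ and $M\ge0$, let $\cut(H,z,M)$ be the unique vector of the form $(\min\{H_i,z_i+\lambda\})_{i\le m}$ whose entries sum to $\sum_iH_i-M$.

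\begin{definition}[Relaxed Contest]
A relaxed contest $\Gamma$ consists of:
\begin{enumerate}
\item $m$ groups of unit mass, with strengths $0\le\theta_1<\dots<\theta_m$;
\item $T$ sloped windows, listed from the bottom, with parameters $\sigma_k>0$ and lengths $M_k>0$ such that $\sum_kM_k\le1/8$; we put $R_k=m-\sum_{k'\le k}M_{k'}$;
\item a non-decreasing right-continuous step function $X:\mathbb R\to[0,\infty)$ with finitely many jumps, all in $(0,R_T)$. The maximal subintervals of $[0,R_T]$ on which $X$ is constant are the flat windows.
\end{enumerate}
It is $\Lambda$-bounded if the following are all at most $\Lambda$: $m$, the number of windows, $\theta_m$, $\max X$, each $\sigma_k$, and the reciprocal of each $\sigma_k$, each window length and each $\theta_{i+1}-\theta_i$.
\end{definition}

Given utilities $U\in\mathbb R^m$, define
\[
H^0(U)=\mathbf 1,\qquad H^k(U)=\cut\big(H^{k-1}(U),\sigma_kU,M_k\big),\qquad C_i(U)=\sum_{j\le i}H^T_j(U).
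\]
The mass left after the sloped windows fills the flat windows in order of strength, so $C_i(U)\in[i-1/8,i]$ is the height at which group $i$ meets group $i+1$. The prize at this height determines the difference between their utilities.

\begin{definition}[Solution]
A vector $U$ is a $\delta$-solution of $\Gamma$ if for all $i<m$,
\[
X(C_i(U)-\delta)-\delta\ \le\ \frac{U_{i+1}-U_i}{\theta_{i+1}-\theta_i}\ \le\ X(C_i(U)+\delta)+\delta .
\]
\end{definition}
Adding a constant to all $U_i$ does not affect these definitions.

\subsection{Two Properties of Water-Filling}

The first property says that errors add up along a sequence of cuts and are never amplified.

\begin{lemma}\label{lem:stab}
$\|\cut(H,z,M)-\cut(H',z',M')\|_1\le\|H-H'\|_1+2\|z-z'\|_1+|M-M'|$.
\end{lemma}

We say that a cut with level $\lambda$ has \emph{block} $J\ne\emptyset$ and \emph{margin} $\gamma>0$ if $z_i+\lambda\le H_i-\gamma$ for $i\in J$, and $z_i+\lambda\ge H_i+\gamma$ for $i\notin J$. The second property says that such a cut averages small perturbations over its block.

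\begin{lemma}\label{lem:lin}
Suppose that $\cut(H,z,M)$ has block $J$ and margin $\gamma$, and that $\|\phi\|_\infty+\|z'\|_\infty\le\gamma/2$. Then entry $i$ of $\cut(H+\phi,z+z',M)-\cut(H,z,M)$ equals $\avg_J\phi+z'_i-\avg_Jz'$ if $i\in J$, and equals $\phi_i$ otherwise.
\end{lemma}

\section{Hardness of Relaxed Contests}\label{sec:enc}

\subsection{The Sign Problem}

An instance of the \emph{sign problem} is a rational $N\times N$ matrix $A$ and a rational vector $a$, with $\|A\|_\infty,\|a\|_\infty\le1$. The task is to find $y\in[-1,1]^N$ such that for every $r$,
\[
(Ay+a)_r>1/N\ \Rightarrow\ y_r=1,\qquad (Ay+a)_r<-1/N\ \Rightarrow\ y_r=-1 .
\]
Rubinstein \cite{R18} proves that for some constant $\epsilon_0>0$, it is PPAD-hard to find an $\epsilon_0$-well-supported equilibrium of a two-action polymatrix game with payoffs in $[0,1]$. In such a game, let player $r$ use her first action with probability $(1+y_r)/2$. The advantage of that action is an affine function of $y$ with values in $[-1,1]$. Hence the sign problem is PPAD-hard. By padding, we assume $N\ge\max\{300,1/\epsilon_0\}$.

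\subsection{The Construction}

Let $Q=N+1$, $P=N+2$ and $m=P+Q$. We index the variables by $2,\dots,Q$, give $A$ a zero first row and column, and put $a_1=0$. Fix
\[
\nu=P^{-5},\quad \mu=P^{-6},\quad D=P^{18},\quad s=P^{-25},\quad \Lambda=1/\delta=P^{45}.
\]
Groups $1,\dots,P$ form the \emph{cluster}, and group $P+c$ is \emph{cell} $c$, for $1\le c\le Q$. The reference utilities are $V_i=i$ on the cluster and $V_{P+c}=P+cD$ on the cells. Variable $y_r$ will be represented by $(U_{r+1}-U_r-1)/s$.

The plan is as follows. In round $c$, nested cuts inside the cluster accumulate a linear form of the utilities in group $P$, and one more cut stores it in cell $c$. When all cells are written, a sliding block reads them back and passes one linear form to each $C_r$. The staircase $X$ then takes its sign.

\subsubsection{Two Matrices}
The effect of writing and reading will be the linear map $W:f\mapsto S$ on $\mathbb R^Q$ defined by $\chi_P=Y_P=S_0=0$ and
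\begin{align}
(c+1)(\chi_c-\chi_{c+1})&=f_c-Y_{c+1}/P-\chi_{c+1},\notag\\
Y_c&=Y_{c+1}+c(\chi_c-\chi_{c+1}) &&(c=Q,\dots,1),\label{eq:write}\\
P(S_r-S_{r-1})&=-S_{r-1}-\textstyle\sum_{c\ge r}\chi_c &&(r=1,\dots,Q).\label{eq:read}
\end{align}

\begin{lemma}\label{lem:W}
$W$ is invertible and $\|W^{-1}\|_\infty\le8P^2$. The vector $\kappa=W\mathbf 1$ satisfies $\kappa_1\le-1/(2P)$ and $\|\kappa\|_\infty\le P$.
\end{lemma}

Define the $Q\times Q$ matrix $E$ by $(Eg)_j=(P-j+1)g_j-(P-j-1)g_{j+1}$, where the last term vanishes for $j=Q$. Let $\psi=W^{-1}AE$. Then $|\psi_{cj}|\le16P^3$, so $\nu|\psi_{cj}|P\le1/8$.

\subsubsection{Sloped Windows}
Each window is given by a line in a real variable $V$, together with its intended block. For $c=Q,\dots,1$, round $c$ consists of the $Q$ \emph{programming} lines
\[
\ell_{c,j}(V)=-e_c+(P-j)(2V-j-P)+\nu\psi_{cj}(V-P),\qquad\text{block }[j,P],
\]
for $j=1,\dots,Q$, where $e_c=P^2(P^2-c^2)$, followed by the \emph{writing} line
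\[
\ell_c(V)=-e_c+2P^2(P-c)(V-P)/D,\qquad\text{block }[P,P+c].
\]
After all rounds come the \emph{reading} lines, for $r=1,\dots,Q$:
\[
\ell'_r(V)=-2P^4+\rho_r(V-P)-o_r,\qquad\text{block }[r,P+r-1].
\]
Here $t_r=r-\frac12$, $\rho_r=P^2(2P-t_r+P^2/t_r)/D$, $o_1=0$, and $o_r=o_{r-1}+(\rho_{r-1}-\rho_r)(P-t_r)$.

Call these lines $\ell^1,\dots,\ell^T$ in the order listed, so that $T<P^2$. Programming lines have slopes in $[1,2P]$, and the other lines have slopes in $[1/D,3P^4/D]$. Put $F^0_i=0$ and $F^k_i=\min\{F^{k-1}_i,\ell^k(V_i)\}$, and define
\[
\sigma_k=\mu\cdot\mathrm{slope}(\ell^k),\qquad M_k=\mu\sum_i(F_i^{k-1}-F_i^k).
\]
By construction, $H^k(V)=\mathbf 1+\mu F^k$ for the reference vector $V=(V_i)_i$.

\begin{lemma}\label{lem:geo}
At the reference vector, every cut has its intended block and margin $\mu/D$. Moreover, $\sum_kM_k\le1/8$.
\end{lemma}

\subsubsection{Flat Windows}
Let $\theta_1=0$ and $\theta_{i+1}-\theta_i=(V_{i+1}-V_i)/i$. Let $s_1=4P^2s$, let $s_i=s$ for $2\le i\le Q$, and let $s_i=a_i=0$ for $i\ge P$. For $i<m$, define the threshold $\tau_i=C_i(V)-\mu\nu s\,a_i$, and set
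\[
X=i(1-s_i)\ \text{ on }[i-\tfrac12,\tau_i),\qquad X=i(1+s_i)\ \text{ on }[\tau_i,i+\tfrac12).
\]
Finally, $X=0$ below $\frac12$, and $X=m$ from $m-\frac12$ on.

The function $X$ is non-decreasing, flat windows have length at least $1/4$, and $M_k\ge\mu/D$. So we obtain a $\Lambda$-bounded relaxed contest $\Gamma(A,a)$, computable in polynomial time. The vector $a$ affects only its thresholds.

\begin{theorem}\label{thm:enc}
Let $U$ be a $\delta$-solution of $\Gamma(A,a)$, and put $y^\circ_r=(U_{r+1}-U_r-1)/s$. For $2\le r\le Q$ we have $|y^\circ_r|\le1+P^{-20}$ and, for either choice of sign,
\[
\pm(Ay^\circ+a)_r>\frac1{2N}\quad\Longrightarrow\quad\pm y^\circ_r\ge1-P^{-20}.
\]
\end{theorem}

\section{Rounding the Relaxed Contests}\label{sec:round}

\subsection{Horizontal Stretching}

Let $\Gamma$ be any $\Lambda$-bounded relaxed contest, where $\Lambda\ge10$ is an integer. Take an integer $K\ge8\Lambda^{51}$, and put
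\[
n=mK,\qquad \zeta=\frac1{4K\Lambda^{10}},\qquad Z=8K\Lambda^{11},\qquad \epsilon_K=\frac1{16K\Lambda^{27}} .
\]
We stretch every window by the factor $K$ to obtain an allocation function $x:[0,n]\to[0,Z]$. On $[KR_T,n]$ it is continuous, with $x(n)=0$ and slope $-1/\sigma_k$ on $[KR_k,KR_{k-1}]$. For $h<KR_T$ it is
\[
x(h)=x(KR_T)+X(R_T-h/K)/\zeta .
\]
The contest $\Gamma_K$ has $K$ players of value $(1+\zeta\theta_i)/2$ for each group $i$. Its prizes are $w_r=\frac1Z\int_{r-1}^rx(h)\,dh$. For a vector $u\in\mathbb R^n$, let $\hat U_i(u)$ be $2Z$ times the lower median of the entries $u_p$ in group $i$.

\begin{theorem}\label{thm:round}
Let $u$ be the utility vector of any $\epsilon_K$-equilibrium of $\Gamma_K$. Then $\Gamma$ has a $(1/\Lambda)$-solution $U$ with $\|\hat U(u)-U\|_\infty\le1/\Lambda$.
\end{theorem}

\subsection{Hardness and Multiplicity of Equilibria}

From now on $\Gamma=\Gamma(A,a)$. Define the continuous decoding map $\hat y_r(u)=(\hat U_{r+1}(u)-\hat U_r(u)-1)/s$.

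\begin{corollary}\label{cor:dec}
Let $u$ be within $\epsilon_K$, in every entry, of the utility vector of an $\epsilon_K$-equilibrium of $\Gamma_K$. For $2\le r\le Q$, the vector $\hat y=\hat y(u)$ satisfies $|\hat y_r|\le1+P^{-19}$ and
\[
\pm(A\hat y+a)_r>\frac2{3N}\quad\Longrightarrow\quad\pm\hat y_r\ge1-P^{-19}.
\]
In particular, this holds for the utilities of any $(\epsilon_K/2)$-equilibrium of any contest whose values and prizes are within $\epsilon_K/8$ of those of $\Gamma_K$.
\end{corollary}
\begin{proof}
Since $2Z\epsilon_K\le\delta$, Theorem~\ref{thm:round} gives a $\delta$-solution with $\|\hat y-y^\circ\|_\infty\le4\delta/s=4P^{-20}$. Now apply Theorem~\ref{thm:enc}. For the last claim, the perturbation changes every utility by at most $\epsilon_K/4$. \qed
\end{proof}

\begin{theorem}\label{thm:hard}
For every constant $\alpha>1$, computing an $n^{-\alpha}$-equilibrium of an $n$-player contest is PPAD-complete, even with distinct values and strictly decreasing prizes. It is also PPAD-complete for the ranking games of \cite{GGKV13}, even with a common list of bids and linear costs. Computing the payoffs of some exact equilibrium of a contest to within $n^{-\alpha}$ is PPAD-hard.
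\end{theorem}
\begin{proof}
Membership is Proposition~\ref{prop:grid}. Given $(A,a)$, take $K=8\Lambda^j$ for a constant $j\ge51$ so large that $n^{-\alpha}\le\epsilon_K/4$. Build $\Gamma_K$, and perturb it by at most $\epsilon_K/8$ to make the values distinct and the prizes strictly decreasing. This takes polynomial time.

From an $(\epsilon_K/2)$-equilibrium, or from the approximate payoffs, compute $\hat y$. Replace each entry with $|\hat y_r|\ge1-P^{-19}$ by its sign. This moves $\hat y$ by at most $P^{-19}$ in each entry, so by Corollary~\ref{cor:dec} the result solves the sign problem.

For ranking games, use the $L$-grid with $L=4/\epsilon_K$, and divide the utility of each player $p$ by $v_p\le1$. An $n^{-\alpha}$-equilibrium of this game is an $(\epsilon_K/2)$-equilibrium of the contest. \qed
\end{proof}

Corollary~\ref{cor:dec} only says that equilibria solve the sign problem. A continuation argument gives a partial converse: for $A=I/2$ and $a=0$, each of the $2^N$ sign vectors is realized by an exact equilibrium.

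\begin{theorem}\label{thm:many}
There is a constant $\alpha_0>0$ with the following property. For infinitely many $n$, there is a non-empty open set of parameters $(v,w)\in\mathbb R^{2n}$ on which the contest has at least $2^{n^{\alpha_0}}$ exact Nash equilibria with pairwise different payoff vectors.
\end{theorem}

\section{PTAS for Ranking Games}\label{sec:ptas}

Theorem~\ref{thm:hard} rules out an FPTAS unless $\mathrm{PPAD}=\mathrm{FP}$. Any constant accuracy, however, can be reached in polynomial time. The reason is that a single bounded monotone function controls the variation of all players' interim allocation functions. So the bids can be split into $O(1/\epsilon)$ intervals, inside which the exact order matters little to anyone.

\begin{theorem}\label{thm:ptas}
For every fixed $\epsilon>0$, an $\epsilon$-equilibrium of any ranking game, and of any contest, can be computed in polynomial time.
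\end{theorem}

\section{Conclusions and Future Works}\label{sec:con}

This paper studies all-pay contests with different players and arbitrary prizes. Their equilibria are PPAD-complete to approximate to inverse-polynomial accuracy, are not generically unique, and can be approximated to any constant accuracy in polynomial time.

Three directions remain. First, our prize sequences are neither convex nor concave, and either restriction might restore uniqueness or tractability. Second, our reduction needs many players, so it does not address the separate question in \cite{GGKV13} about exact equilibria of two-player games with ties. Third, the complexity of accuracy $n^{-\alpha}$ with $0<\alpha\le1$ is open.

\appendix
\section*{Appendix}

\section{Missing Proofs in Section \ref{sec:eq}}

\subsection{Proof of Proposition \ref{prop:pos}}
\begin{proof}
Let $\Psi$ be the distribution function of the bid of a uniformly random player. Draw independent uniform $t_p\in[0,1]$, and define
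\[
1-\xi_p/n=\Psi(b_p-)+t_p\big(\Psi(b_p)-\Psi(b_p-)\big),\qquad B(h)=\min\{b:\Psi(b)\ge1-h/n\}.
\]
For uniformly random $p$, the first expression is the distributional transform of $b_p$. It is uniform on $[0,1]$, and the quantile function recovers $b_p$ from it almost surely \cite{Ru09}. Hence $\sum_pH_p(h)=h$, and $b_p=B(\xi_p)$ almost surely. Each $H_p$ is then $1$-Lipschitz, so the positions are almost surely distinct. A higher bid has a smaller position. Equal bids almost surely occur only at atoms of $\Psi$, where the $t_p$ order them uniformly. This proves the first two claims, and gives $u_p=\E[v_px_p(\xi_p)-B(\xi_p)]$.

A bid $b>B(h)$ beats every opponent with $\xi_q\ge h$, so $\bar u_p\ge v_px_p(h)-b$. Letting $b$ decrease to $B(h)$ gives $\reg_p(h)\ge0$. \qed
\end{proof}

\section{Missing Proofs in Section \ref{sec:relax}}

\subsection{Proof of Lemma \ref{lem:stab}}
\begin{proof}
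We use the argument of Crandall and Tartar \cite{CT80}. Let $\Pi(y)=\cut(y,0,M)$. If $M=0$, this is the identity. Otherwise its level solves $\sum_i(y_i-\lambda)^+=M$, and so is non-decreasing in $y$. Thus $\Pi$ preserves the entrywise order, and
\[
\sum_i\big(\Pi(y)_i-\Pi(y')_i\big)^+\le\sum_i\big(\Pi(y\vee y')_i-\Pi(y')_i\big)=\sum_i(y_i-y_i')^+ .
\]
Adding the symmetric inequality shows that $\Pi$ is non-expansive in $\|\cdot\|_1$. Since $\cut(H,z,M)=z+\Pi(H-z)$, the lemma follows when $M=M'$. Every entry of the cut is non-increasing in $M$, so changing $M$ to $M'$ moves the cut by exactly $|M-M'|$. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lem:lin}}
\begin{proof}
Take the new level $\lambda+\avg_J(\phi-z')$. Each difference $z_i+\lambda-H_i$ changes by at most $2(\|\phi\|_\infty+\|z'\|_\infty)\le\gamma$, so it weakly keeps its sign. The sum of these differences over $J$ is unchanged, so the removed mass is still $M$. The formula follows. \qed
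\end{proof}

\section{Missing Proofs in Section \ref{sec:enc}}

\subsection{Proof of Lemma \ref{lem:W}}
\begin{proof}
By \eqref{eq:read}, $\sum_{c\ge r}\chi_c=(P-1)S_{r-1}-PS_r$, so $\|\chi\|_\infty\le4P\|S\|_\infty$. By \eqref{eq:write},
\[
Y_c=c\chi_c+\sum_{c'>c}\chi_{c'},\qquad f_c=(c+1)\chi_c-c\chi_{c+1}+Y_{c+1}/P .
\]
Hence $\|f\|_\infty\le2P\|\chi\|_\infty\le8P^2\|S\|_\infty$, which proves the first claim.

Now let $f=\mathbf 1$, and put $G_c=1-Y_{c+1}/P-\chi_{c+1}$ for $0\le c\le Q$. Then $G_Q=1$ and
\[
G_{c-1}=G_c\Big(1-\frac{1+c/P}{c+1}\Big)\ge0 .
\]
So $\chi_1\ge\dots\ge\chi_Q=1/P$ and all $Y_c\ge0$. The inequality $G_0\ge0$ gives $\chi_1\le1$. Therefore $\kappa_1=-\sum_c\chi_c/P\le-1/(2P)$. Induction on $\kappa_r=(1-1/P)\kappa_{r-1}-\sum_{c\ge r}\chi_c/P$ gives $\kappa_r\in[-P,0]$. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lem:geo}}
\begin{proof}
We show that $\ell^k(V_i)-F_i^{k-1}$ is at most $-1/D$ on the intended block and at least $1/D$ elsewhere. Put $e_P=0$ and $\ell_P=0$. With $t=(V-P)/D$, so that cell $c'$ has $t=c'$, expansion gives
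\begin{align}
\ell_{c,j}(i)&=-e_c-(P-i)^2+(i-j)^2\pm\tfrac18\qquad(1\le i\le P),\label{eq:g1}\\
\ell_c(V)&=-P^2(P-t)^2+P^2(t-c)^2,\label{eq:g2}\\
\ell'_r(V)&=-P^2(P-t)^2+P^2(t-t_r)(t+P^2/t_r)-o_r,\label{eq:g3}\\
\ell'_r(V)-\ell'_{r-1}(V)&=-(\rho_{r-1}-\rho_r)(V-t_r).\label{eq:g4}
\end{align}
Also $\rho_{r-1}-\rho_r\ge P^2/D$ and $0\le o_r\le P\rho_1\le1$.

We maintain the following invariant at the start of round $c$: on the cluster $F\ge-e_{c+1}-P^2$, and at cell $c'$ the value of $F$ is that of $\ell_{\max\{c',c+1\}}$. It holds for $c=Q$.

\emph{Programming.} We have $e_c-e_{c+1}\ge3P^2$. So by \eqref{eq:g1}, $\ell_{c,1}\le-e_{c+1}-2P^2$ on the cluster, which is at least $P^2$ below $F$. Let $j\ge2$. By \eqref{eq:g1}, at $i\in[j,P]$ the line $\ell_{c,j}$ is at least $3/4$ below all earlier lines of the round. At $i<j$ it is at least $3/4$ above $\ell_{c,i}$. At every cell, each programming line is at least $D-P^4\ge1$, while $F\le0$.

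\emph{Writing.} At this point $F_P=-e_c+1$, and $F_i=-e_c-(P-i)^2\pm\frac18$ for $i<P$. We have $\ell_c(P)=-e_c$, and $\ell_c(i)\ge-e_c-\frac18$ for $i<P$. So group $P$ is the only cluster group in the block, with gaps at least $3/4$. By \eqref{eq:g2}, $\ell_c\le\ell_{c+1}-P^2$ at cells $c'\le c$, and $\ell_c\ge\ell_{c'}+P^2$ at cells $c'>c$. This gives the intended block and restores the invariant.

\emph{Reading.} After round $1$, we have $F\ge-P^4$ on the cluster and $F=-P^2(P-c)^2$ at cell $c$. By \eqref{eq:g3}, $\ell'_r$ is at least $1$ above the latter value if $c\ge r$, and at least $1$ below it if $c<r$. Since $\ell'_1\le-2P^4$ on the cluster, the first block is $[1,P]$.

For $r\ge2$, induction gives $F=\ell'_{r-1}$ on $[r-1,P+r-2]$ and $F\le\ell'_{r-1}$ to its left, while the cells $c\ge r-1$ are unchanged. By \eqref{eq:g4}, $\ell'_r$ is at least $P^2/(2D)$ above $\ell'_{r-1}$ at groups $i<r$, and at least that much below it at groups $i\ge r$. So the block is $[r,P+r-1]$.

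Finally, $F^T_i\ge-3P^4$ for all $i$, so $\sum_kM_k\le\mu\cdot2P\cdot3P^4\le1/8$. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:enc}}
\begin{proof}
Shift $U$ so that $\Delta=U-V$ has $\Delta_1=0$, and let $d_i=\Delta_{i+1}-\Delta_i$.

\emph{Step 1: $U$ is close to $V$.} For every $U$, both $C_i(U)-\delta$ and $C_i(U)+\delta$ lie in $(i-\frac12,i+\frac12)$. So the definition of a solution gives $|d_i|\le s_i+\delta$ for $i\le Q$, and $|d_i|\le\delta D\le s$ for $i\ge P$. This proves the bound on $|y^\circ_r|$. It also gives $\|\Delta\|_\infty\le5P^2s$ and $\|\Delta\|_1\le10P^3s$. Moreover, for $r\le Q$ and either sign,
\begin{equation}\label{eq:sign}
\pm(C_r(U)-\tau_r)>\delta\quad\Longrightarrow\quad\pm d_r\ge s_r-\delta .
\end{equation}

\emph{Step 2: linearization.} Define $\tilde H^k$ like $H^k(U)$, but with $\sigma_kV$ in place of $\sigma_kU$ in the $2Q$ writing and reading windows. Lemma~\ref{lem:stab} gives
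\begin{align}
\|\tilde H^T-H^T(U)\|_1&\le2Q\cdot2\cdot\frac{3\mu P^4}{D}\cdot10P^3s\le\tfrac12\mu P^{-9}s,\label{eq:ideal}\\
\|\tilde H^k-H^k(V)\|_1&\le P^2\cdot2\cdot2\mu P\cdot10P^3s=40\mu P^6s.\notag
\end{align}
We also have $\|\sigma_k\Delta\|_\infty\le10\mu P^3s$, and $50\mu P^6s\le\mu/(2D)$. So by Lemma~\ref{lem:geo}, Lemma~\ref{lem:lin} applies to every cut.

Consider $\phi=(\tilde H^k-H^k(V))/\mu$. It starts at $0$, and its entries always sum to $0$. A writing or reading window replaces $\phi$ on its block by its mean. A programming window with block $J$ does the same, and then adds $\mathrm{slope}(\ell^k)\cdot(\Delta_i-\avg_J\Delta)$ to each entry $i\in J$.

\emph{Step 3: the forms being computed.} Let $\bar\Delta_j=\avg_{[j,P]}\Delta$ and $g_j=\bar\Delta_{j+1}-\bar\Delta_j$. From $\Delta_j=\bar\Delta_j-(P-j)g_j$ we obtain $d=Eg$, where $d=(d_1,\dots,d_Q)$, and also
\[
g_j=\sum_{l=j}^Q\frac{(P-l)\,d_l}{(P-j)(P-j+1)} .
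\]
Hence the quantity $\omega=\sum_j2(P-j)g_j$ can be written as $\sum_l\omega_ld_l$, where $\omega_l=\sum_{j\le l}\frac{2(P-l)}{P-j+1}$. In particular, $\omega_1\ge1$ and $0\le\omega_l\le2P$. Put $f=\omega\mathbf 1+\nu\psi g$, and define $\chi,Y,S$ from $f$ by \eqref{eq:write} and \eqref{eq:read}.

We claim that after round $c$, cells $1,\dots,c$ have $\phi=\chi_c$, each cell $c'>c$ has $\phi=\chi_{c'}$, and the cells sum to $Y_c$. By induction, the cluster has mean $-Y_{c+1}/P$ when round $c$ starts. After the cut by $\ell_{c,j}$, the mean of $\phi$ over $[j+1,P]$ exceeds its mean over $[j,P]$ by $(2(P-j)+\nu\psi_{cj})g_j$. So after programming, $\phi_P=f_c-Y_{c+1}/P$. Averaging this entry with $c$ cells of value $\chi_{c+1}$ is exactly \eqref{eq:write}, which proves the claim.

The $r$-th reading block has $P$ groups. By induction, the entries to its left sum to $S_{r-1}$, and those to its right sum to $\sum_{c\ge r}\chi_c$. By \eqref{eq:read}, its mean is $S_r-S_{r-1}$. Group $r$ keeps this value from then on. So at the end,
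\[
\sum_{i\le r}\phi_i=(Wf)_r=\kappa_r\omega+\nu(Ad)_r .
\]
Combine this with \eqref{eq:sign}, \eqref{eq:ideal}, the definition of $\tau_r$, and $\delta/\mu\le\frac12P^{-9}s$. For $r\le Q$ and either sign, we get
\begin{equation}\label{eq:key}
\pm\big(\kappa_r\omega+\nu(Ad+sa)_r\big)>P^{-9}s\quad\Longrightarrow\quad\pm d_r\ge s_r-\delta .
\end{equation}

\emph{Step 4: the first row removes $\omega$.} Suppose that $\omega<-2P^{-8}s$. The first row of $A$ and $a_1$ vanish, and $\kappa_1\le-1/(2P)$. So \eqref{eq:key} gives $d_1\ge4P^2s-\delta$. But then $\omega\ge4P^2s-\delta-2P^2(s+\delta)>0$, a contradiction. The case $\omega>2P^{-8}s$ is symmetric. Hence $|\kappa_r\omega|\le2P^{-7}s$ for all $r$.

Finally, $d=sy^\circ$ and $\nu s/(2N)>2P^{-7}s+P^{-9}s$. So \eqref{eq:key} for $r\ge2$ proves the theorem. \qed
\end{proof}

\section{Missing Proofs in Section \ref{sec:round}}

\subsection{Proof of Theorem \ref{thm:round}}
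\begin{proof}
Put $\delta=1/\Lambda$, $\eta=\Lambda^{-8}$ and $\gamma=\eta^2/(2\Lambda)$. Multiply the values by $2$, the prizes by $Z$, and the bids and utilities by $2Z$. Now a player of group $i$ has value $1+\zeta\theta_i\le2$, the prizes are $w_r=\int_{r-1}^rx$, and the profile is an $\eta^2$-equilibrium. We use Proposition~\ref{prop:pos} in these units. Note that $x(KR_T)\le K\Lambda/8$.

We regard each window as an interval of positions, after stretching. Its \emph{core} consists of the positions at distance at least $\gamma K$ from both of its ends. Every core is non-empty. We write $X_k$ for the value of $X$ on a flat window $k$.

\emph{Step 1: regrets in a core.} Let $h$ lie in the core of window $k$, and let $\tilde x$ be the affine function that agrees with $x$ inside this window. The number $S$ of opponents of $p$ ahead of $h$ is a sum of independent indicators, with mean $h-H_p(h)$.

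If $|S-\E S|\le\gamma K/2$, then $[S,S+1]$ lies in the window, and so $w_{1+S}=\tilde x(S+\frac12)$. In every case, these two numbers differ by at most $Z+n\Lambda\le2Z$. By Hoeffding's inequality and $K\ge8\Lambda^{51}$,
\[
\big|x_p(h)-\tilde x\big(h-H_p(h)+\tfrac12\big)\big|\le4Z\exp\Big(-\frac{K}{8\Lambda^{35}}\Big)\le\frac\eta4 .
\]
In a sloped window this gives $x_p(h)\le K\Lambda$, and we have $\zeta\theta_iK\Lambda\le\eta/4$. Put $\beta(h)=B(h)-\tilde x(h+\frac12)$, which does not depend on the player. For $p$ in group $i$ we obtain
\begin{equation}\label{eq:reg}
\reg_p(h)=
\begin{cases}
\bar u_p+\beta(h)-H_p(h)/\sigma_k\pm\eta&\text{if $k$ is sloped,}\\
\bar u_p+\beta(h)-\theta_iX_k\pm\eta&\text{if $k$ is flat.}
\end{cases}
\end{equation}
Let $\beta_k$ be the infimum of $\beta$ over the core of window $k$. It is finite.

The positions outside the cores have total length at most $2\gamma K\Lambda=\eta^2K$. Call $p$ \emph{good} if $\xi_p$ falls there with probability at most $\eta$. Since $\sum_pH_p(h)=h$, all but at most $\eta K$ players are good. Markov's inequality gives $\Pr[\reg_p(\xi_p)>\eta]\le\eta$. Therefore:
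\begin{quote}
$(*)$ If $p$ is good, every set containing $\xi_p$ with probability at least $3\eta$ contains a core point $h$ with $\reg_p(h)\le\eta$.
\end{quote}

\emph{Step 2: sloped windows.} Let $p$ be good, and write $H_{p,k}=H_p(KR_k)$. On the core of sloped window $k$ we have $H_{p,k}\le H_p(h)$ and $\reg_p(h)\ge0$. So \eqref{eq:reg} gives $H_{p,k}\le\sigma_k(\bar u_p+\beta_k)+\Lambda\eta$.

Suppose that $H_{p,k}<H_{p,k-1}-3\eta$. Apply $(*)$ to an interval $[KR_k,h']$ with $H_p(h')=H_{p,k}+3\eta$. Then \eqref{eq:reg} gives $H_{p,k}+3\eta\ge\sigma_k(\bar u_p+\beta_k)-2\Lambda\eta$. Thus in every case,
\[
H_{p,k}=\min\{H_{p,k-1},\ \sigma_k(\bar u_p+\beta_k)\}\pm3\Lambda\eta .
\]
Define $G^0=1$ and $G^k(t)=\min\{G^{k-1}(t),\sigma_k(t+\beta_k)\}$. These functions are non-decreasing and $\Lambda$-Lipschitz. By induction on $k$,
\begin{equation}\label{eq:G}
H_{p,k}=G^k(\bar u_p)\pm3\Lambda^2\eta .
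\end{equation}

\emph{Step 3: merging a group.} Define the convex function $U(\theta)=\max_{k\text{ flat}}(\theta X_k-\beta_k)$, and let $U_i=U(\theta_i)$. By \eqref{eq:reg}, every player $p$ of group $i$ has $\bar u_p\ge U_i-\eta$. If her regret is at most $\eta$ at some core point of a flat window $k$, then
\begin{equation}\label{eq:flat}
U_i-\eta\le\bar u_p\le\theta_iX_k-\beta_k+2\eta\le U_i+2\eta .
\end{equation}
By $(*)$, such a window exists whenever $p$ is good and $H_{p,T}\ge3\eta$.

The sloped windows have total length at most $K/8$, so at most $K/2$ players have $H_{p,T}<3/4$. Hence group $i$ contains a good player $q$ with $H_{q,T}\ge3/4$. By \eqref{eq:flat}, every $p$ in this group has $\bar u_p\ge\bar u_q-3\eta$. If $p$ is good, \eqref{eq:G} then gives
\[
H_{p,T}\ge\tfrac34-6\Lambda^2\eta-3\Lambda\eta\ge3\eta .
\]
Thus every good player of group $i$ has $\bar u_p=U_i\pm2\eta$, and so $u_p=U_i\pm3\eta$. Good players form a majority of the group, so its median is within $3\eta\le\delta$ of $U_i$.

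Let $\bar H_i^k$ be the mean of $H_{p,k}$ over group $i$. By \eqref{eq:G} and the bound on the number of players who are not good, $\bar H_i^k=G^k(U_i)\pm5\Lambda^2\eta$. Also $\sum_i\bar H^k_i=R_k$. So the vectors $\mathbf G^k=(G^k(U_i))_i$ satisfy
\[
\mathbf G^k=\cut(\mathbf G^{k-1},\sigma_kU,M_k')\qquad\text{with}\quad M'_k=M_k\pm10\Lambda^3\eta .
\]
Lemma~\ref{lem:stab} gives $\|\mathbf G^T-H^T(U)\|_1\le10\Lambda^4\eta$. Writing $C_i=C_i(U)$, we conclude that
\begin{equation}\label{eq:C}
\Big|\sum_{j\le i}\bar H_j^T-C_i\Big|\le11\Lambda^4\eta\le\delta/2 .
\end{equation}

\emph{Step 4: flat windows.} Call $R_T-h/K$ the height of a position $h\le KR_T$. Fix $i<m$, and note that $7/8\le C_i\le R_T-7/8$. The heights below $C_i-\delta$ carry total probability $K(C_i-\delta)$. So by \eqref{eq:C}, the players of groups $1,\dots,i$ put total probability at least $K\delta/2$ on heights at least $C_i-\delta$.

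Since $K\delta/2-\eta K\ge3\eta mK$, some good player of a group $j\le i$ puts probability at least $3\eta$ there. By $(*)$ and \eqref{eq:flat}, some flat window $k$ satisfies $X_k\ge X(C_i-\delta)$ and $U_j\le\theta_jX_k-\beta_k+3\eta$. By convexity,
\[
\frac{U_{i+1}-U_i}{\theta_{i+1}-\theta_i}\ge\frac{U_{j+1}-U_j}{\theta_{j+1}-\theta_j}\ge X_k-3\Lambda\eta\ge X(C_i-\delta)-\delta .
\]

In the same way, groups $i+1,\dots,m$ put total probability at least $K\delta/2$ on heights in $[0,C_i+\delta]$. This yields a group $j>i$ and a flat window $k$ with $X_k\le X(C_i+\delta)$ and $U_j\le\theta_jX_k-\beta_k+3\eta$. Then
\[
\frac{U_{i+1}-U_i}{\theta_{i+1}-\theta_i}\le\frac{U_j-U_{j-1}}{\theta_j-\theta_{j-1}}\le X_k+3\Lambda\eta\le X(C_i+\delta)+\delta .
\]
So $U$ is a $\delta$-solution. \qed
\end{proof}

\subsection{A Technical Lemma}
\begin{lemma}\label{lem:limit}
Consider a contest with strictly decreasing prizes, and exact equilibria of its $L$-grids for $L\to\infty$. Along a subsequence, their utility vectors converge to the utility vector of an exact equilibrium of the contest.
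\end{lemma}
\begin{proof}
Pass to a subsequence along which all bid distributions converge weakly on $[0,1]$. Let $g>0$ be the least gap between consecutive prizes.

Suppose that two players both have an atom of mass at least $\pi>0$ at $b$ in the limit. Fix $\rho>0$. For large $L$, each of them bids in $(b-\rho,b+\rho)$ with probability at least $\pi/2$. So for one of them, say $p$, with probability at least $\pi^2/8$ both bid there and $p$ is ranked behind the other. Let $p$ move all her bids in this interval to $b+\rho$. This never worsens her rank, so she gains at least $v_pg\pi^2/8-2\rho$. For small $\rho$ and large $L$ this exceeds $1/L$, contradicting Proposition~\ref{prop:grid}.

Hence ties have probability zero in the limit, and the utilities converge. The utility of a deviation to a bid that is nobody's atom also converges, so that deviation is not profitable in the limit. Any other bid is approached from above by such bids, which give at least the same expected prize. So the limit is an equilibrium. \qed
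\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}
\begin{proof}
We use Browder's theorem \cite{B60}: if $\mathcal C\subset\mathbb R^d$ is non-empty, compact and convex, and $\Phi:[0,1]\times\mathcal C\to\mathcal C$ is continuous, then $\{(t,x):\Phi(t,x)=x\}$ contains a connected set meeting both $t=0$ and $t=1$.

Take $A=I/2$ on the $N$ variables and $K=8\Lambda^{51}$. Let $\mathcal G(a)$ be the rounding of $\Gamma(A,a)$. Its values do not depend on $a$, and its prizes are continuous in $a$. Let $\mathcal O$ be the set of contests with values and prizes in $(0,1)$, strictly decreasing prizes, and all parameters at distance less than $\epsilon_K/8$ from those of $\mathcal G(0)$. This set is non-empty and open.

Fix $\mathcal G'\in\mathcal O$, $y^*\in\{-1,1\}^N$ and $L\ge2/\epsilon_K$. Consider the path that follows $\mathcal G(ty^*)$ from $t=1$ to $t=0$, and then goes straight to $\mathcal G'$. On the second part we set $t=0$. By Browder's theorem applied to Nash's map, there is a connected set of pairs, each consisting of a point of the path and an equilibrium of its $L$-grid, that meets both ends of the path.

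On this set, $q=\min_ry_r^*\hat y_r(u)$ is continuous, and Corollary~\ref{cor:dec} applies with $a=ty^*$. We have
\[
y_r^*(A\hat y+a)_r=y_r^*\hat y_r/2+t .
\]
This exceeds $2/(3N)$ for all $r$ if $t=1$, and also if $q\ge1/2$. In both cases the corollary gives $q\ge0.9$. So $q$ starts at or above $0.9$ and never lies in $[0.5,0.9)$. By connectedness, the $L$-grid of $\mathcal G'$ has an equilibrium with $q\ge0.9$.

By Lemma~\ref{lem:limit}, $\mathcal G'$ itself has an exact equilibrium with $q\ge0.9$. Its utility vector determines $y^*$. Thus $\mathcal G'$ has at least $2^N$ equilibrium payoff vectors, and $n$ is polynomial in $N$. \qed
\end{proof}

\section{Missing Proofs in Section \ref{sec:ptas}}

\subsection{Proof of Theorem \ref{thm:ptas}}

We use the following result of Daskalakis and Papadimitriou.

\begin{lemma}[\cite{DP08}]\label{lem:DP}
For every $k$ and $\epsilon>0$ there is an integer $z$ with the following property. Let $n$ players independently choose from $k$ options. Their distributions can be replaced by distributions whose probabilities are multiples of $1/z$, without enlarging any support, so that for every player the law of the vector counting the other players' choices changes by at most $\epsilon/4$ in total variation.
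\end{lemma}

\begin{proof}[of Theorem \ref{thm:ptas}]
By Proposition~\ref{prop:grid}, it suffices to treat ranking games. Let $k=\lceil16/\epsilon\rceil+1$, and take $z$ from Lemma~\ref{lem:DP}.

\emph{The algorithm.} Sort all bids that occur in the game. Enumerate every partition of this list into at most $k$ intervals, called buckets. For each partition, enumerate every multiset of $n$ distributions over buckets whose probabilities are multiples of $1/z$. There are polynomially many choices.

Consider a member $\pi$ of the multiset and a bucket $j$, and let the other $n-1$ members be the opponents. Let $x^+(\pi,j)$ and $x^-(\pi,j)$ be the expected prizes from being ranked first and last within bucket $j$. If the bucket contains a single bid, let both instead be the expected prize under random tie-breaking. These numbers are computable by dynamic programming.

Let $\cost_p(j)$ be the least cost of a bid of $p$ in bucket $j$. Player $p$ \emph{accepts} $\pi$ if she has a bid in every bucket $j$ of its support, and
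\begin{equation}\label{eq:acc}
v_px^-(\pi,j)-\cost_p(j)\ \ge\ v_px^+(\pi,j')-\cost_p(j')-\epsilon
\end{equation}
for every such $j$ and every bucket $j'$ in which she has a bid.

We search for a perfect matching of the players to members they accept. If one exists, each player draws a bucket from her distribution and uses her cheapest bid in it. The true expected prize of any bid in bucket $j$ lies between $x^-(\pi,j)$ and $x^+(\pi,j)$. So \eqref{eq:acc} shows that this profile is an $\epsilon$-equilibrium.

\emph{Some choice succeeds.} Fix an exact equilibrium, and put $w_0=1$ and $w_{n+1}=0$. For an interval $I$ of bids, let $S'$ count the players bidding above $I$, and let $S$ count those bidding in or above $I$. Define the weight of $I$ as
\[
\E\big[w_{S'}+w_{S'+1}-w_S-w_{S+1}\big].
\]
Weights are non-negative and additive over adjacent intervals, and the total weight is at most $2$.

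Fix a player $p$. Let $S'_{-p}$ and $S_{-p}$ be the two counts without her, and let $\iota\in\{0,1\}$ indicate that she bids above $I$. Then $S'=S'_{-p}+\iota$ and $S\ge S_{-p}+\iota$. So the expression inside the expectation is at least
\[
(w_{S'_{-p}+\iota}-w_{S_{-p}+\iota})+(w_{S'_{-p}+\iota+1}-w_{S_{-p}+\iota+1})\ \ge\ w_{S'_{-p}+1}-w_{S_{-p}+1}.
\]
Hence, for every player, the weight of $I$ bounds the difference in expected prize between being first and being last within $I$.

Now form buckets greedily. Take the longest prefix of the remaining bids with weight at most $\epsilon/4$, or a single bid if that prefix is empty. Any two consecutive buckets have total weight more than $\epsilon/4$, so there are at most $k$ buckets. Against the equilibrium distributions, $x^+-x^-\le\epsilon/4$ for every player and bucket.

If $p$ uses bucket $j$ in equilibrium, then for every bucket $j'$ available to her,
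\[
v_px^+(j)-\cost_p(j)\ \ge\ u_p\ \ge\ v_px^-(j')-\cost_p(j').
\]
So \eqref{eq:acc} holds with $\epsilon/2$ in place of $\epsilon$. Rounding by Lemma~\ref{lem:DP} changes each of $x^+$ and $x^-$ by at most $\epsilon/4$ and enlarges no support. Every player therefore accepts her own rounded distribution, and the algorithm finds a perfect matching for this partition and multiset. \qed
\end{proof}

\end{document}
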